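\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}

\DeclareMathOperator{\ide}{\mathsf{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\mathbf x}
\newcommand{\byy}{\mathbf y}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Square zero extensions: a short proof]
{Relative cyclic homology of square zero extensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a commutative ring and $E=A\ltimes_f M$ a square zero extension of a
$k$-algebra $A$. J.~A.~Guccione and J.~J.~Guccione found a small double mixed
complex that computes the Hochschild, cyclic, negative and periodic homologies of
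$E$ relative to $M$. We prove their theorem by showing that their complex is the
quotient of the canonical one by an explicit contractible subcomplex. No
perturbation theory is used, and the identities among the differentials are
inherited from the canonical complex. The argument extends to every ideal that
has a linear complement containing $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a commutative ring, $A$ a $k$-algebra and $E=A\ltimes_f M$ the square
zero extension determined by an $A$-bimodule $M$ and a normal Hochschild
$2$-cocycle $f$. Over a field, every algebra with a square zero ideal $M$ has this
form. The main result of Guccione and Guccione \cite[Theorem~3.2]{G-G} says that
certain explicit operators form a double mixed complex
$(\hat X,\hat b,\hat d,\hat B)$, and that this complex computes the Hochschild,
cyclic, negative and periodic homologies of $E$ relative to $M$. The purpose of
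this note is to give a short proof of that result, restated below as
Theorem~\ref{main}.

The original proof \cite[Appendix~A]{G-G} verifies a homotopy equivalence by
hand, passes it through the perturbation lemma three times, and checks that
$\hat d$ and $\hat B$ anticommute by a separate calculation. We know of no other
proof in the literature. The perturbation lemma is also a basic tool in
\cite{G-G-V}, where the analogous theorem for cleft extensions is obtained, and in
the recent work \cite{J-R-R} on the Hochschild cohomology of infinitesimal
deformations.

We take a single quotient instead. In the normalized relative complex $K$, let $D$
be spanned by the chains that begin with $1\ot a$, where $a\in A$, and by their
Hochschild boundaries. Then $D$ is contractible, and $K/D$ is the complex of
\cite{G-G}. Both facts are read off from the classical formula~\eqref{bs} for the
boundary of a chain beginning with $1$.

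The ingredients have precedents. Formula~\eqref{bs} underlies the description of
the reduced complex of an augmented algebra (\cite{L-Q}, \cite{L}). Cancelling an
invertible block of a differential is the elementary step of algebraic Morse
theory (\cite{J-W}, \cite{Ko}, \cite{S}). The partial sums of rotations
in~\eqref{tel} come from \cite[Lemma~A.1]{G-G}, where they define a comparison
map and a homotopy. What we add is the observation that the cancellation can be
made once, for the whole differential, after which there is no chain map or
homotopy identity left to verify.

\smallskip

The material is arranged as follows. Section~2 fixes the definitions. Section~3
describes the complex and states the theorem, together with two complements: the
quotient map has a section, and the hypothesis $M^2=0$ can be removed. The whole
proof of the theorem is in Appendix~A, and the complements are proved in
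Appendix~B.

\smallskip

We make no assumption on the characteristic or on flatness. As in \cite{G-G}, one
may also work relative to a subalgebra $S$ of $A$ with $f(S,A)=f(A,S)=0$, using
$A/S$ for $\ov A$ and cyclic tensor products over $S$. The proofs stay the same,
since they need no exactness property of tensor products beyond additivity and
right exactness.

\begin{notations}\label{not}
Algebras are associative and unital, and $\ot$ means $\ot_k$.
\begin{enumerate}

\item For an algebra $C$ we set $\ov C=C/k1$. The symbol $\bx_i^j$ stands for
$x_i\ot\cdots\ot x_j$, and is omitted when $i>j$.

\smallskip

\item The product of $E=A\oplus M$ is $x\cdot y=xy+f(x,y)$, where
\[
\qquad (a+m)(a'+m')=aa'+am'+ma',\qquad f(a+m,a'+m')=f(a,a').
\]
Normality means that $f(1,a)=f(a,1)=0$. Thus $1\in A$ is the unit of $E$, and
$\ov E=\ov A\oplus M$.

\smallskip

\item A \emph{word} is a tensor $\bx=\bx_0^n\in E^{\ot n+1}$ in which each entry
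is taken in a specified summand, $A$ or $M$, and at least one is taken in $M$. The
position of the last entry in $M$ is $i(\bx)$. A word \emph{begins in} $A$ or in
$M$ according to the summand of $x_0$.

\smallskip

\item For a word $\bx=\bx_0^n$ and $0\le j<n$, put
\begin{align*}
\mu_j(\bx)&=(-1)^j\,\bx_0^{j-1}\ot x_jx_{j+1}\ot\bx_{j+2}^n,\\
F_j(\bx)&=(-1)^j\,\bx_0^{j-1}\ot f(x_j,x_{j+1})\ot\bx_{j+2}^n.
\end{align*}
Put also $\mu_n(\bx)=(-1)^nx_nx_0\ot\bx_1^{n-1}$, which is read as $0$ if $n=0$.

\smallskip

\item The signed rotation is $\la(\bx_0^n)=(-1)^nx_n\ot\bx_0^{n-1}$. Since
$n(n+1)$ is even,
\begin{equation}\label{rot}
\la^{n+1-j}(\bx_0^n)=(-1)^{jn}\,\bx_j^n\ot\bx_0^{j-1}\qquad(0\le j\le n).
\end{equation}
For a word $\bx=\bx_0^n$, we let $t(\bx)=\la^{n+1-i(\bx)}(\bx)$. This is the
signed rotation that brings the last entry in $M$ to the front.

\end{enumerate}
\end{notations}

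\section{Preliminaries}

This section contains only standard material, for which we refer to
\cite[Chapters~1, 2 and~5]{L}.

\subsection{Mixed complexes}\label{mixed}
A mixed complex $(Z,b,B)$ consists of $k$-modules $(Z_n)_{n\ge0}$ and
anticommuting square zero operators $b$ and $B$, of degrees $-1$ and $1$. Its
Hochschild, cyclic, negative and periodic homologies are those of the complex with
terms $\prod_{p\in I}Z_{n-2p}$ and differential $b+B$, where $I$ is $\{0\}$,
$\mathbb Z_{\ge0}$, $\mathbb Z_{\le0}$ and $\mathbb Z$, respectively. Here $B$
lowers $p$ by one, and a component whose index leaves $I$ is dropped.

Suppose that $D$ is an acyclic subcomplex of $(Z,b)$ with $B(D)=0$. The four
complexes attached to $D$ are products of shifts of $(D,b)$, so they are acyclic.
Hence $Z\to Z/D$ induces isomorphisms in the four homologies.

A double mixed complex (\cite{Co}) is a family $(Z_v^w)$ with three square zero,
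pairwise anticommuting operators
\[
b\colon Z_v^w\to Z_{v-1}^w,\qquad d\colon Z_v^w\to Z_v^{w+1},\qquad
B\colon Z_v^w\to Z_{v+1}^w.
\]
Its homologies are those of the associated mixed complex, which has
$\prod_wZ_{n+w}^w$ in degree $n$ and operators $b+d$ and $B$.

\subsection{The canonical relative complex}
For $\bx=\bx_0^n\in E^{\ot n+1}$, let
\begin{align*}
\fb'(\bx)&=\sum_{j=0}^{n-1}(-1)^j\,\bx_0^{j-1}\ot x_j\cdot x_{j+1}\ot\bx_{j+2}^n,
& s(\bx)&=1\ot\bx,\\
\fb(\bx)&=\fb'(\bx)+(-1)^nx_n\cdot x_0\ot\bx_1^{n-1},
& B(\bx)&=\sum_{l=0}^ns\la^l(\bx),
\end{align*}
with $\fb=\fb'=0$ when $n=0$. The maps $\fb$ and $B$ descend to the normalized
mixed complex $(E\ot\ov E^{\ot*},\fb,B)$. The homologies of $E$ relative to $M$
are defined to be those of the mixed subcomplex
\[
K=\ker\bigl(E\ot\ov E^{\ot*}\to A\ot\ov A^{\ot*}\bigr),
\]
which is spanned by the classes of the words.

The maps $\la$, $\fb'$ and $\mu_j$ do not descend to normalized chains. Formulas
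containing them are always evaluated on words, and classes are taken afterwards.
The class of $s(\bx)$ depends only on the image of $\bx$ in $\ov E^{\ot n+1}$. In
$K$ we have $Bs=0$, because $1=0$ in $\ov E$. Separating the first and last terms
of $\fb(1\ot\bx)$ from the others gives
\begin{equation}\label{bs}
\fb s(\bx)=\bx-\la(\bx)-s\fb'(\bx).
\end{equation}
Since $M$ is an ideal, $\fb'$ sends a word to a linear combination of words.

\section{The small complex of a square zero extension}

In this section we recall the complex of \cite{G-G} and state the results.

\subsection{The double mixed complex}\label{small}
For $0\le w\le n$ and $v=n+w$, let $X_v^w$ be the direct summand of
$M\ot\ov E^{\ot n}$ in which exactly $w$ of the last $n$ factors are $M$ and the
others are $\ov A$. For all other indices, $X_v^w=0$. On a word $\bx=\bx_0^n$
representing an element of $X_v^w$, set
\begin{alignat*}{2}
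b(\bx)&=\sum_{j=0}^n\mu_j(\bx),&\qquad d(\bx)&=\sum_{j=1}^{n-1}F_j(\bx),\\
N(\bx)&=\sum_{l=0}^wt^l(\bx),&\qquad
d'(\bx)&=-d(\bx)-\sum_{j=i(\bx)+1}^{n-1}tF_j(\bx).
\end{alignat*}
These maps are well defined on $X_v^w$, because $b$ is the Hochschild boundary of
the extension with zero cocycle and $f$ is normal. The maps $b$, $t$ and $N$
preserve $w$, while $d$ and $d'$ raise it by one. On
$\hat X_v^w=X_v^w\oplus X_{v-1}^w$ define
\begin{gather*}
\hat b(\bx,\byy)=\bigl(b(\bx)+(\ide-t)(\byy),\,-b(\byy)\bigr),\\
\hat d(\bx,\byy)=\bigl(d(\bx),d'(\byy)\bigr),\qquad
\hat B(\bx,\byy)=\bigl(0,N(\bx)\bigr).
\end{gather*}
Finally, let $\breve X_n=\bigoplus_w\hat X_{n+w}^w$. This sum is finite.

\begin{theorem}[Guccione--Guccione]\label{main}
Let $E=A\ltimes_fM$.
\begin{enumerate}

\item The operators $\hat b$, $\hat d$ and $\hat B$ make $\hat X$ a double mixed
complex.

\smallskip

\item There is a surjective morphism of mixed complexes
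\[
\theta\colon(K,\fb,B)\to(\breve X,\hat b+\hat d,\hat B)
\]
whose kernel is contractible and annihilated by $B$. Consequently
$(\hat X,\hat b,\hat d,\hat B)$ computes the Hochschild, cyclic, negative and
periodic homologies of $E$ relative to $M$.

\end{enumerate}
\end{theorem}

The proof is given in Appendix~A. Read in components, item~(1) includes the
relations $tb=bt$, $d(\ide-t)=-(\ide-t)d'$ and $d'N=-Nd$. None of them will have
to be checked separately.

\subsection{A section of the quotient map}
Lemmas~A.3 and~A.4 of \cite{G-G} show, in addition, that $\breve X$ is a
deformation retract of $K$. The next statement recovers this, with the same
inclusion. It is proved in Appendix~B.

\begin{proposition}\label{split}
Let $\vartheta\colon\breve X\to K$ be the linear map given on words $\bx=\bx_0^n$
by
\[
\vartheta(\bx,0)=\bx\qquad\text{and}\qquad
\vartheta(0,\bx)=\sum_{l=0}^{n-i(\bx)}s\la^l(\bx).
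\]
Then $\vartheta$ is a morphism of mixed complexes and $\theta\vartheta=\ide$. Thus
$K\simeq\breve X\oplus\ker(\theta)$ as mixed complexes.
\end{proposition}

\subsection{Ideals whose square is not zero}
Now let $E$ be any algebra, and $M$ a two-sided ideal with a $k$-linear complement
$A$ containing $1$. Over a field, every proper ideal has such a complement. Write
the product of $E$ as
\[
x\cdot y=xy+f(x,y)+g(x,y).
\]
Here $f(a,a')$ is the $M$-component of $a\cdot a'$ for $a,a'\in A$, and
$g(m,m')=m\cdot m'$ for $m,m'\in M$. Both maps vanish on the remaining pairs of
summands, and the equation defines $xy$. Define $\hat b$, $\hat d$ and $\hat B$ by
the formulas of Subsection~\ref{small}. Let $e$ and $e'$ be given by the formulas
for $\fb$ and $\fb'$ with $g$ in place of the product, and put
$\hat e(\bx,\byy)=(e(\bx),-e'(\byy))$.

\begin{proposition}\label{general}
The triple $(\breve X,\hat b+\hat d+\hat e,\hat B)$ is a mixed complex that
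computes the four homologies of $E$ relative to $M$. If $A$ is a subalgebra, then
$\hat d=0$, and the operators $\hat b$, $\hat e$ and $\hat B$ have square zero and
anticommute pairwise.
\end{proposition}

This too is proved in Appendix~B. The case in which $A$ is a subalgebra is the
main theorem of \cite{G-G-V}.

\appendix

\section{}

Here we prove Theorem~\ref{main}. Let $U_n$ and $V_n$ be the submodules of
$\ov E^{\ot n+1}$ spanned by the words that begin in $M$ and in $A$, respectively,
and let $U_{-1}=V_{-1}=0$. Sorting words by their first two entries, we get
\begin{gather*}
U_n=M\ot\ov E^{\ot n},\qquad V_n=\ov A\ot(U_{n-1}\oplus V_{n-1}),\\
K_n=U_n\oplus(A\ot U_{n-1})\oplus(A\ot V_{n-1}).
\end{gather*}
Note that $\breve X_n=U_n\oplus U_{n-1}$.

\begin{lemma}\label{dec}
The map $s$ is injective on $U$, the map $\fb s$ is injective on $V$, and
\[
K=U\oplus s(U)\oplus s(V)\oplus\fb s(V).
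\]
\end{lemma}

\begin{proof}
The action of $A$ on the first entry is a left inverse of $s\colon U\to A\ot U$.
Let $q\colon K_n\to V_n$ be zero on $U_n$ and be induced by $A\to\ov A$ on the
other two summands. Then
\[
\ker(q)=U\oplus s(U)\oplus s(V).
\]
By~\eqref{bs}, we have $q\fb s=\ide-\nu$ on $V$, where $\nu(\bx)=\la(\bx)$ if the
word $\la(\bx)$ begins in $A$, and $\nu(\bx)=0$ otherwise. At most $n$ rotations
bring an entry in $M$ to the front, so $\nu$ is nilpotent on each $V_n$. Hence
$q\fb s$ is an automorphism of $V$. It follows that $\fb s$ maps $V$ injectively
onto a complement of $\ker(q)$.
\end{proof}

Put $D=s(V)\oplus\fb s(V)$, and write $\equiv$ for congruence modulo $D$.

\begin{lemma}\label{comp}
For every $\bx\in U$,
\begin{enumerate}
\item $\fb(\bx)=b(\bx)+d(\bx)$,
\item $B(\bx)\equiv sN(\bx)$,
\item $\fb s(\bx)\equiv(\ide-t)(\bx)+s\bigl(-b(\bx)+d'(\bx)\bigr)$.
\end{enumerate}
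\end{lemma}

\begin{proof}
We may take $\bx=\bx_0^n$ to be a word beginning in $M$, with $w+1$ entries in
$M$. Item~(1) holds because $f(x_0,x_1)=f(x_n,x_0)=0$. For item~(2), the rotations
$\la^l(\bx)$, $0\le l\le n$, that begin in $M$ are $\bx,t(\bx),\dots,t^w(\bx)$,
and $s$ sends the others into $D$.

For item~(3), let $r=n-i(\bx)$. The words $\la(\bx),\dots,\la^r(\bx)$ begin in
$A$, and $\la^{r+1}(\bx)=t(\bx)$. So~\eqref{bs} telescopes to give
\begin{equation}\label{tel}
\fb s(\bx)\equiv\sum_{l=0}^r\fb s\la^l(\bx)
=(\ide-t)(\bx)-\sum_{l=0}^rs\fb'\la^l(\bx).
\end{equation}
Since $s(V)\subseteq D$, only the terms of $\fb'\la^l(\bx)$ that begin in $M$
matter. For $l\ge1$, such a term can arise only by multiplying the first two
entries. The contributions are as follows.
\begin{itemize}

\item For $l=0$, all of $\fb'(\bx)=b(\bx)-\mu_n(\bx)+d(\bx)$.

\smallskip

\item For $l=1$, the term $(-1)^nx_nx_0\ot\bx_1^{n-1}=\mu_n(\bx)$. This case is
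absent when $r=0$, but then $x_n\in M$ and $\mu_n(\bx)=0$.

\smallskip

\item For $2\le l\le r$, put $j=n+1-l$, so that $i(\bx)<j<n$. By~\eqref{rot}, the
contribution is
\[
(-1)^{jn}f(x_j,x_{j+1})\ot\bx_{j+2}^n\ot\bx_0^{j-1}.
\]
This is $tF_j(\bx)$. Indeed, $F_j(\bx)$ has the sign $(-1)^j$ and its last entry
in $M$ is in position $j$, so $t$ supplies the further sign $(-1)^{j(n-1)}$.

\end{itemize}
The sum of the contributions is $b(\bx)-d'(\bx)$, which proves item~(3).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By Lemma~\ref{dec}, $\fb$ maps $s(V)$ isomorphically onto $\fb s(V)$, so $D$ is a
contractible subcomplex of $(K,\fb)$. Moreover $B(D)=0$, since $Bs=0$ and
$B\fb=-\fb B$. By Subsection~\ref{mixed}, $K/D$ is a mixed complex with the same
four homologies as $K$.

Again by Lemma~\ref{dec}, the map
\[
\phi\colon\breve X\to K/D,\qquad\phi(\bx,\byy)=\bx+s(\byy)+D,
\]
is bijective. Lemma~\ref{comp} and $Bs=0$ say that
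\[
\fb\phi=\phi(\hat b+\hat d)\qquad\text{and}\qquad B\phi=\phi\hat B.
\]
Therefore $(\breve X,\hat b+\hat d,\hat B)$ is a mixed complex isomorphic to
$K/D$, and we take for $\theta$ the projection $K\to K/D$ followed by $\phi^{-1}$.

Finally, $\hat b$ and $\hat B$ preserve $w$, and $\hat d$ raises it by one.
Separating the identities of this mixed complex according to their effect on $w$,
we find that $\hat b$, $\hat d$ and $\hat B$ have square zero and anticommute
pairwise.
\end{proof}

\section{}

Here we prove the two complements, keeping the notation of Appendix~A.

\begin{proof}[\bf Proof of Proposition~\ref{split}]
Let $L=\vartheta(\breve X)$. Since $\vartheta(\bx,\byy)-\bx-s(\byy)\in s(V)$, we
have $\theta\vartheta=\ide$ and $\ker(q)=L\oplus s(V)$. The map $q\fb$ vanishes on
$L$, by Lemma~\ref{comp}(1) and the equality in~\eqref{tel}. It is injective on
$s(V)$, by the proof of Lemma~\ref{dec}. Hence
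\[
L=\ker(q)\cap\ker(q\fb).
\]
This shows that $\fb(L)\subseteq L$. It also shows that $B(K)\subseteq L$, because
$qB=0$ and $q\fb B=-qB\fb=0$. So $L$ is a mixed subcomplex, and $\vartheta$ is the
inverse of the isomorphism of mixed complexes $\theta|_L$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{general}]
The maps $f$ and $g$ vanish when an argument is $1$. Thus $d$, $d'$, $e$, $e'$ and
$b=\fb-d-e$ are well defined on $U$. Lemma~\ref{dec} and Lemma~\ref{comp}(2) use
only that $M$ is an ideal and $1\in A$. In Lemma~\ref{comp}(1), the right side
gains the term $e(\bx)$. In the proof of Lemma~\ref{comp}(3), the contribution of
$l=0$ gains $e'(\bx)$. The other contributions are unchanged, since they come from
products whose first factor lies in $A$, and we still have $x_nx_0=0$ when
$x_n\in M$. Hence $\phi$ identifies $(\breve X,\hat b+\hat d+\hat e,\hat B)$ with
$K/D$. If $A$ is a subalgebra, then $f=0$, so $\hat d=0$. As $\hat e$ lowers $w$
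by one, the identities then separate as before.
\end{proof}

\end{document}
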